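\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the Moree--Rosu theorem on\\ non-Beiter ternary cyclotomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification (2020)}. 11B83, 11C08}}

\begin{abstract}
\noindent Let $l\ge 1$ be odd and let $p\ge l^2+3l+5$ be a prime. Moree and Rosu proved that infinitely many ternary cyclotomic polynomials $\Phi_{pqr}$ have as coefficients precisely the integers from $-(p-l-2)/2$ to $(p+l+2)/2$. We give a short proof that assumes only Dirichlet's theorem and the textbook product formulas for $\Phi_n$. It rests on one fact: the terms of $\Phi_{pq}$ with exponents in a given class modulo $q$ form a single unbroken run. This yields both the bounds on the coefficients and an explicit index for every value. The explicit form of the theorem, including the evaluation of $M(p;q)$, follows as well, under a weaker condition on $q$.
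\end{abstract}

\section{Introduction}
Write the $n$-th cyclotomic polynomial as
$$\Phi_n(x)=\prod_{d\mid n}(x^d-1)^{\mu(n/d)}=\sum_{k\ge 0}a_n(k)x^k.$$
Let $A\{n\}=\{a_n(k):k\ge 0\}$ be its set of coefficients and $A(n)=\max_k|a_n(k)|$ its height. Throughout, $p<q<r$ are odd primes, and $M(p;q)$ is the maximum of $A(pqr)$ over all primes $r>q$.

By a result of Bachman \cite{B1}, two coefficients of $\Phi_{pqr}$ never differ by more than $p$. A coefficient set of $p+1$ consecutive integers is therefore called {\it optimally large}. The first families with this property are also due to Bachman \cite{B2}. They obey the bound $A(pqr)\le (p+1)/2$ that Sister Beiter \cite{Beiter} had conjectured in 1968. Gallot and Moree \cite{GM1} showed that this bound fails for every $p\ge 11$. They proposed $2p/3$ in its place, and this was proved by Juran et al.~\cite{JMRSV}, following Zhao and Zhang. Moree and Rosu \cite{MR} found that Beiter's bound can fail even when the coefficient set is optimally large.

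\begin{Thm}[Moree and Rosu]
\label{main}
For every odd $l\ge 1$ and every prime $p\ge l^2+3l+5$ there are primes $q_1<q_2<\cdots$ and primes $r_j>pq_j$ with
$$A\{pq_jr_j\}=\Big\{-\frac{p-l-2}{2},\dots,\frac{p+l+2}{2}\Big\}\qquad (j\ge 1).$$
\end{Thm}
{\it Proof}. By Dirichlet's theorem there are infinitely many primes $q\ge (p+l)p/2$ with $(l+2)q\equiv 2\pmod p$. Lemma \ref{residue} below shows that Theorem \ref{Main} applies to each of them, with $h=(p+l+2)/2$ and $b=(p-l-2)/2$. That theorem supplies a reduced class modulo $pq$ in which every prime $r>pq$ gives the required set. Such primes exist, again by Dirichlet's theorem. \qed\\

The purpose of this note is to give a simple proof of Theorem \ref{Main}, and so of Theorem \ref{main}. The argument in \cite{MR} evaluates four extreme coefficients by following each term of a formula of Kaplan \cite{Kaplan} through six tables and eight inequalities. Two boundary cases are left to the reader. It then calls on Bachman's bound, on the theorem that neighbouring coefficients differ by at most one \cite{BZ,GM2}, and on an upper bound for $M(p;q)$ from \cite{GMW}. We know of no other proof. The simplified treatment of Bachman's families in \cite{GM2} and the recent constructions in \cite{B3} do not go beyond height $(p+1)/2$.

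Here the tables and the three outside results are not needed. We sort the terms of $\Phi_{pq}$ by their exponents modulo $q$, and each class turns out to be one run of equal coefficients. The shape of a run bounds all coefficients of $\Phi_{pqr}$ (Lemma \ref{bound}). Its length, together with a single inequality, makes the whole subtracted half of Kaplan's formula vanish. What remains is a sum $1+\dots+1$ or $-1-\dots-1$ that we may stop where we please, so the intermediate values come with the extreme ones. Section \ref{appl} draws a consequence for a question of Wilms.

The choice of $q$ and $r$ is Rosu's, and the two arithmetic progressions used below are implicit in the tables of \cite{MR}. Our contribution is the argument that they work. The statements in Section \ref{tools} are known, but we prove them all. The use of partial sums of binary coefficients with a freely chosen cut-off also appears in the work of Zhao and Zhang \cite{ZZ} on upper bounds.

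\section{Kaplan's Lemma and the runs of $\Phi_{pq}$}
\label{tools}
Define $h$ and $b$ by
$$hq\equiv 1\pmod p,\qquad 0<h<p,\qquad b=p-h.$$
Let $\overline n$ be the least non-negative residue of $n$ modulo $pq$. We call $n$ an {\it exponent} if $a_{pq}(n)\ne 0$.

\begin{Lem}[Kaplan \cite{Kaplan}]
\label{kaplan}
Let $k\ge 0$. Choose integers $u,\gamma,v$ with
$$ru\equiv k\pmod{pq},\qquad r\gamma\equiv -1\pmod{pq},\qquad v\equiv\gamma\pmod p,\quad 0<v<p.$$
Put $W=\{u+m\gamma:0\le m<p\}$. Let $B(n)=a_{pq}(\overline n)$ if $r\overline n\le k$, and $B(n)=0$ otherwise. Then
\begin{equation}
\label{sum}
a_{pqr}(k)=\sum_{n\in W}\big(B(n)-B(n+vq)\big).
\end{equation}
\end{Lem}
{\it Proof}. We have
$$\Phi_{pqr}(x)=\frac{\Phi_{pq}(x^r)}{\Phi_{pq}(x)}=\Phi_{pq}(x^r)\sum_{m=0}^{p-1}(x^m-x^{m+q})\sum_{i\ge 0}x^{ipq}.$$
Let $0\le m<pq$. A term $a_{pq}(n)x^{rn}$ times $x^m\sum_i x^{ipq}$ contributes to $x^k$ exactly when $rn\le k$ and $rn\equiv k-m\pmod{pq}$. As $\deg\Phi_{pq}<pq$, the total contribution is $B(u+m\gamma)$. Finally, $\gamma q\equiv vq\pmod{pq}$. \qed\\

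Each class modulo $q$ contains exactly one of the numbers $0,p,\dots,(q-1)p$. We call it the {\it base point} of the class. No base point equals $bq$. The next lemma is the classical description of $\Phi_{pq}$ (see \cite{LL}), read one class at a time.

\begin{Lem}
\label{runs}
The exponents in the class with base point $y$ form the following run:
$$\begin{array}{lll}
y,\ y+q,\ \dots,\ y+(h-1)q, & \mbox{each with coefficient }1, & \mbox{if }y<bq;\\[2pt]
y-bq,\ \dots,\ y-q, & \mbox{each with coefficient }-1, & \mbox{if }y>bq.
\end{array}$$
\end{Lem}
{\it Proof}. Let $F$ be the polynomial with these terms. On multiplication by $1-x^q$, a run of either kind telescopes to $x^y-x^{y'}$, where $y'=\overline{y+hq}$. The $q$ numbers $y'$ are distinct and congruent to $1$ modulo $p$, so they are $1,p+1,\dots,(q-1)p+1$. Hence
$$(1-x^q)F(x)=(1-x)\frac{1-x^{pq}}{1-x^p},$$
that is, $F=\Phi_{pq}$. \qed\\

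The following bounds are contained in those of Bzd\c{e}ga \cite{BZ}, and the last one goes back to Bachman \cite{B1}. They can be read off from the runs.

\begin{Lem}
\label{bound}
With $v$ as in Lemma \ref{kaplan} we have
$$-\max(b,v)\le a_{pqr}(k)\le \max(h,v).$$
If $b<h$, then $M(p;q)\le h$.
\end{Lem}
{\it Proof}. Write $n\in W$ as $n\equiv y+jq\pmod{pq}$, with $y$ a base point and $j$ on the cycle $\mathbb Z/p\mathbb Z$. Since $W$ is a complete residue system modulo $p$, each $j$ occurs once.

The cut-off in the definition of $B$ keeps an initial part of each run. So for fixed $y$ the function $j\mapsto B(y+jq)$ equals $1$ on an arc $[0,e)\subseteq[0,h)$, or $-1$ on an arc $[h,e)\subseteq[h,p)$, and it vanishes off that arc. The summand in (\ref{sum}) is $\pm1$ if the step from $j$ to $j+v$ leaves or enters the arc, and is $0$ otherwise. To leave the arc, $j$ must lie on it. To enter it, $j$ must be one of the $v$ points just before its start. Thus the summand is
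$$1\ \mbox{ only if }\ j\in[0,h)\cup[h-v,h),\qquad -1\ \mbox{ only if }\ j\in[h,p)\cup[p-v,p).$$
These two sets do not depend on $y$, and they have $\max(h,v)$ and $\max(b,v)$ elements. This proves the first assertion.

Now let $b<h$. If $v<p/2$, we have just shown that $|a_{pqr}(k)|\le h$. If $v>p/2$, apply the same count with $W+vq$ and $p-v$ in place of $W$ and $v$. This only changes the sign of the sum in (\ref{sum}). \qed

\section{The construction}
\label{construction}
Define $\eps$ and $w$ by
$$q\equiv \eps w\pmod p,\qquad \eps=\pm1,\qquad 0<w<p/2.$$
The construction requires that $w\le b<h$ and that some integer $s$ satisfies
\begin{equation}
\label{cond}
(h-1-w)q<(h-1)sp<bq.
\end{equation}
We first check these requirements in the setting of Theorem \ref{main}.

\begin{Lem}
\label{residue}
Let $l\ge 1$ be odd, $p>l+2$ and $(l+2)q\equiv 2\pmod p$, so that $h=(p+l+2)/2$ and $b=(p-l-2)/2$.\\
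{\rm a)} If $p\ge l^2+3l+5$, then $l+2\le w\le b$.\\
{\rm b)} If $(w-l-1)q\ge (p+l)p/2$, then the largest integer $s$ with $(h-1)sp<bq$ satisfies {\rm (\ref{cond})}.
\end{Lem}
{\it Proof}. a) Put $d=l+2$, so that $p\ge d(d-1)+3$. The number $dw$ exceeds $2$ and is congruent to $\pm2$ modulo $p$. The number $d(p-2w)$ is positive, odd and congruent to $\pm4$ modulo $p$. Therefore
\begin{equation}
\label{dw}
dw\ge p-2>d(d-1),\qquad d(p-2w)\ge p-4>d(d-2).
\end{equation}
So $w\ge d$ and, by parity, $p-2w\ge d$. The latter says that $w\le b$.

b) The outer terms of (\ref{cond}) differ by $(w-l-1)q\ge (h-1)p$, and $bq$ is not a multiple of $(h-1)p$. \qed

\begin{Thm}
\label{Main}
Suppose that $w\le b<h$ and that the integer $s$ satisfies {\rm (\ref{cond})}. Then $g=q-sp$ is coprime to $pq$, and
$$A\{pqr\}=\{-b,\dots,h\}$$
for every prime $r>pq$ with $rg\equiv-\eps\pmod{pq}$. Moreover, $M(p;q)=h$.
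\end{Thm}
The two halves of (\ref{cond}) have separate roles. The right half lets us fit the set $W$ of Kaplan's Lemma inside the set of exponents. The left half makes the subtracted terms vanish.\\

\noindent{\it Proof}. Since $w\le b\le h-1$, condition (\ref{cond}) gives $0<sp<q$. Hence $g$ is positive and coprime to $pq$. In Lemma \ref{kaplan} we may take $\gamma=\eps g$ and $v=w$. By Lemma \ref{bound}, all coefficients of $\Phi_{pqr}$ lie in $[-b,h]$, and $M(p;q)\le h$. As $a_{pqr}(p)=0$, it remains to produce the non-zero integers of this interval.

\medskip\noindent{\it Two progressions of exponents}. Let $\rho p$ be the largest multiple of $p$ below $bq$. By the right half of (\ref{cond}) we have $0<jsp\le\rho p<bq<pq/2$ for $1\le j<h$. So the numbers in square brackets in
\begin{align*}
(h-1)q-jg&=[jsp]+(h-1-j)q, & \rho p+jg&=[\rho p-jsp]+jq
\end{align*}
are base points below $bq$ for $0\le j<h$, and those in
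\begin{align*}
(h-1)q+jg&=[pq-jsp]-(b+1-j)q, & \rho p-jg&=[\rho p+jsp]-jq
\end{align*}
are base points above $bq$ for $1\le j\le b$. By Lemma \ref{runs}, the $p$-term progressions
$$P^+=\{(h-1)q+jg:-h<j\le b\},\qquad P^-=\{\rho p+jg:-b\le j<h\}$$
consist of exponents. The first $h$ terms of $P^+$ have coefficient $1$, and the first $b$ terms of $P^-$ have coefficient $-1$.

\medskip\noindent{\it Their partial sums are coefficients}. Let $n_1<\dots<n_p$ be either progression, and let $1\le t\le h$. Put $u=n_1$ if $\eps=1$ and $u=n_p$ if $\eps=-1$, so that $W=\{n_1,\dots,n_p\}$. Define $k$ by
\begin{equation}
\label{index}
k\equiv ru\pmod{pq},\qquad rn_t<k\le rn_t+pq.
\end{equation}
Since $r>pq$, the cut-off $r\overline n\le k$ means $\overline n\le n_t$.

We claim that $B(n+wq)=0$ for all $n\in W$. The left half of (\ref{cond}) says that $(h-1)g<wq$, so
$$n+wq>n_1+(h-1)g\ge n_t.$$
This proves the claim if $n+wq<pq$. Otherwise $\overline{n+wq}=n-(p-w)q$. This number lies $p-w\ge h$ steps below the exponent $n$ in the same class modulo $q$. A run has at most $h$ terms, so it is not an exponent, and the claim follows.

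Formula (\ref{sum}) now reads
$$a_{pqr}(k)=a_{pq}(n_1)+\dots+a_{pq}(n_t).$$
For $P^+$ this equals $t$ when $1\le t\le h$. For $P^-$ it equals $-t$ when $1\le t\le b$. \qed\\

The proof of Theorem \ref{main} is now complete. The detailed statement of Moree and Rosu (Theorem 2 in the arXiv version of \cite{MR}) also names the indices of the extreme coefficients. In our notation it reads as follows.

\begin{cor}
\label{explicit}
Let $l\ge1$ be odd, and suppose that
$$(l+2)q\equiv 2\pmod p,\qquad q\ge \frac{(p+l)p}{2},\qquad l+2\le w\le \frac{p-l-2}{2}.$$
Put $\rho=(bq+1-p)/p$, $s=\lfloor 2\rho/(p+l)\rfloor$ and $g=q-sp$. Let $r>pq$ be a prime with $rg\equiv-\eps\pmod{pq}$. Then $A\{pqr\}$ is the set in Theorem \ref{main}, and $M(p;q)=(p+l+2)/2<2p/3$. The largest and the smallest coefficient occur at
$$k^\pm=ru^\pm+\Big(\Big\lfloor\frac{(\alpha^\pm-u^\pm)r}{pq}\Big\rfloor+1\Big)pq,$$
where $\alpha^+=(h-1)q$, $\alpha^-=\rho p-g$ and
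$$(u^+,u^-)=\begin{cases}\big((h-1)sp,\ \rho p-bg\big)&\mbox{if }\eps=1;\\ \big((p-1)q-bsp,\ \rho p+(h-1)g\big)&\mbox{if }\eps=-1.\end{cases}$$
\end{cor}
{\it Proof}. As $bq\equiv-1\pmod p$, this $\rho$ is the one used above, and $s$ is the integer of Lemma \ref{residue}b). So Theorem \ref{Main} applies. The numbers $k^+$ and $k^-$ are the indices (\ref{index}) for $P^+$ with $t=h$ and for $P^-$ with $t=b$. Finally, $h-b=l+2\le b$ gives $3h\le 2p$, and equality is impossible because $p>3$. \qed\\

\noindent{\tt Remark}. Theorem \ref{Main} also covers the coefficient set $\{-(p-1)/2,\dots,(p+1)/2\}$ of Bachman \cite{B2}. Take $q\equiv2\pmod p$ with $q\ge (p-1)p/2$. Then $h-1=b\ge w$, and $s=\lfloor q/p\rfloor$ satisfies (\ref{cond}).

\section{Consequences for $M(p;q)$}
\label{appl}
Wilms asked (see \cite{GMW}) whether $M(p;q)=(p+l+2)/2$ whenever $(l+2)q\equiv2\pmod p$, provided that $p$ is large in terms of the odd number $l$, and $q$ is large in terms of $l$ and $p$. Moree and Rosu answered this by proving part a) of the next theorem. Part b) shows that their quadratic threshold for $q$ can be replaced by a linear one.

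\begin{Thm}
Let $l\ge1$ be odd and $(l+2)q\equiv 2\pmod p$. Then $M(p;q)=(p+l+2)/2$ in each of the following cases:\\
{\rm a)} $p\ge l^2+3l+5$ and $q\ge (p+l)p/2$;\\
{\rm b)} $p\ge 2l^2+7l+8$ and $q\ge (l+2)p$.
\end{Thm}
{\it Proof}. By Lemma \ref{residue} and Theorem \ref{Main} it suffices to show that $(w-l-1)q\ge (p+l)p/2$. In case a) this holds because $w\ge l+2$. In case b) the first inequality of (\ref{dw}) gives
$$(w-l-1)q\ge (w-l-1)(l+2)p\ge (p-l^2-3l-4)p\ge \frac{(p+l)p}{2},$$
as required. \qed\\

Condition (\ref{cond}) can hold for still smaller $q$. For $p=11$ and $q=19$ we have $h=7$, $b=4$, $w=3$ and $\eps=-1$. The condition reads $57<66s<76$, so $s=1$ and $g=8$. Since $8\cdot601\equiv1\pmod{209}$, Theorem \ref{Main} gives
$$A\{11\cdot19\cdot601\}=\{-4,\dots,7\}.$$
According to \cite[Table 1]{JMRSV}, this is the smallest example of height $7$ with $p=11$. It lies outside the range of Corollary \ref{explicit}, which would require $q\ge 66$.

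\end{document}
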